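\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,bbm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\I}{\mathbbm{1}}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\pos}{pos}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\begin{document}

\title[The inclusion-exclusion identity for normal cones]{A short proof of the inclusion-exclusion identity for normal cones of polyhedral sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Polyhedral set, normal cone, nearest point, Euler relation}
\subjclass[2020]{Primary: 52B11; secondary: 52A20, 52A55}

\begin{abstract}
Hug and Kabluchko showed that, for a polyhedral set $P\subset\R^d$ with faces $F$ and normal cones $N(P,F)$, the function
$$
\sum_{F}(-1)^{\dim F}\I_{F-N(P,F)}
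$$
is constant on the whole of $\R^d$, and they determined its value. We give a short proof which rests on the Euler relation for cones. Given a point $x$, we sort the faces of $P$ according to their point nearest to $x$. The faces with $x\notin F-N(P,F)$ fill up entire classes, and in each of these classes the signs cancel.
\end{abstract}

\maketitle

\section{Introduction and statement of the result}

\subsection{Polyhedral sets}
Throughout this note,
\begin{equation}\label{eq:P}
P=\{y\in\R^d\colon My\le b\},\qquad M\in\R^{m\times d},\quad b\in\R^m,
\end{equation}
is a nonempty \emph{polyhedral set}. It need not be bounded or of full dimension, and the system may have redundant rows. Sets of this form with $b=0$ are \emph{polyhedral cones}. With the \emph{lineality space} $U_P=\ker M$ and with $P_0=P\cap U_P^\perp$ we have the orthogonal decomposition $P=P_0+U_P$, in which $P_0$ contains no line.

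The \emph{faces} of $P$ are the nonempty subsets obtained by imposing equality in some (possibly none) of the rows of~\eqref{eq:P}. They form a finite set $\FF(P)$. Their relative interiors, which we call the \emph{cells} of $P$, are precisely the nonempty sets obtained from~\eqref{eq:P} by replacing, in each row, the sign $\le$ by either $<$ or $=$. Background on these notions can be found in~\cite[Chapter~8]{Schrijver}.

For $p\in P$, the \emph{normal cone} $N(P,p)$ consists of all $u\in\R^d$ such that $\langle u,\cdot\rangle$ attains its maximum over $P$ at $p$. For a face $F$ one puts $N(P,F)=N(P,p)$, where $p$ is any relative interior point of $F$. A linear function which is maximal at such a point is constant on $F$, so that
\begin{equation}\label{eq:N}
N(P,F)=\bigcap_{q\in F}N(P,q).
\end{equation}

\subsection{Statement of the result}
We write $\I_A$ for the indicator function of $A$ and $A-B$ for the set of all differences of a point of $A$ and a point of $B$. Our purpose is to give a short proof of the following theorem.

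\begin{theorem}[Hug and Kabluchko~\cite{HK}]\label{theo:main}
Let $P\subset\R^d$ be a nonempty polyhedral set with orthogonal decomposition $P=P_0+U_P$. Then, for every $x\in\R^d$,
$$
\varphi_P(x):=\sum_{F\in\FF(P)}(-1)^{\dim F}\I_{F-N(P,F)}(x)=
\begin{cases}
(-1)^{\dim U_P},&\text{if $P_0$ is bounded},\\
0,&\text{if $P_0$ is unbounded}.
\end{cases}
$$
\end{theorem}

Thus the sum is $1$ for polytopes and $0$ for unbounded polyhedral sets without lines.

\subsection{Comments}
For cones, and up to a null set of points $x$, the identity goes back to McMullen~\cite[p.~249]{McM}. Proofs of this almost-everywhere version are given in~\cite{GlasPhD} and \cite[proof of Theorem~6.5.5]{SW}, and for polytopes in~\cite{Glas}. Schneider~\cite{Schneider} showed that for cones no point has to be excluded. Zheng and Zydor~\cite[Section~2]{ZZ} found another proof for cones. They establish a vanishing theorem for an alternating sum in two vector variables and then apply the valuation induced by duality of cones.

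The only earlier proof for arbitrary polyhedral sets and all $x$ that we know of is the one in~\cite{HK}. It shows that $\varphi_P$ is locally constant. For this, the boundaries of the sets $F-N(P,F)$ are decomposed, the terms that can jump near $x$ are arranged in intervals of the face lattice, and the sum over each interval is identified locally with the corresponding sum for a cone. Cones are handled by induction on the dimension, and the constant is computed at specially constructed points.

The proof below works at one fixed point $x$ and compares $\varphi_P(x)$ directly with the Euler sum $\sum_F(-1)^{\dim F}$. The observation behind it is that whether $x$ lies in $F-N(P,F)$ depends on $F$ only through the point of $F$ nearest to $x$. The terms of the Euler sum which are missing from $\varphi_P(x)$ therefore come in groups with a common nearest point, and each group adds up to the Euler sum of a cone that is not a subspace, hence to zero. No induction, perturbation or duality is involved, the faces of the normal cones play no role, and boundary points of the sets $F-N(P,F)$ need no separate treatment.

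The two devices we combine with this observation are classical. Sorting the terms of an Euler sum by the place where a function is extremal is the idea of Banchoff's critical point theorem~\cite{Banchoff}, where the function is a generic height function. For the Morse theory of the distance from a generic point on the boundary of a polytope, see~\cite{NPS}. The cancellation within a group, Lemma~\ref{lem:cancel}, is a case of the dual form of the Brianchon--Gram--Sommerville relation; see~\cite{Schneider} and~\cite[Theorem~1.3]{ZZ}. We prove it in full by the familiar method of cutting cells with a hyperplane, which is used, for instance, in~\cite{Lawrence} and~\cite{ZZ}.

\subsection{Notation}
The relative interior of a convex set $A$ is denoted by $\relint A$, and $\pos A=\{ta\colon t\ge0,\ a\in A\}$ is its positive hull. For a polyhedral set $Q$ we put
$$
\chi(Q)=\sum_{F\in\FF(Q)}(-1)^{\dim F},
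$$
which may equally be read as a sum over the cells of $Q$. Apart from elementary convexity, we use only the Euler relation for a polyhedral cone $C$ (see~\cite[Theorem~2.1]{AL}):
\begin{equation}\label{eq:euler}
\chi(C)=
\begin{cases}
(-1)^{\dim C},&\text{if $C$ is a linear subspace},\\
0,&\text{otherwise}.
\end{cases}
\end{equation}

\section{Proof of Theorem~\ref{theo:main}}

\noindent
\textsc{Step 0.}
The theorem is a consequence of the following claim, which is proved in Steps 1--3.

\begin{claim}\label{claim}
For every $x\in\R^d$ we have $\varphi_P(x)=\chi(P)$.
\end{claim}

Indeed, it is well known that $\chi(P)$ has the value stated in the theorem. For completeness, we deduce this from~\eqref{eq:euler}. Consider the cones
$$
C=\{(y,t)\in\R^{d+1}\colon My\le tb,\ t\ge0\},\qquad K=\{y\in\R^d\colon My\le0\}.
$$
The cells of $C$ are the cells of $K\times\{0\}$ and, for each cell $R$ of $P$, the set $\{(ty,t)\colon y\in R,\ t>0\}$ of dimension $\dim R+1$. Since $P$ is nonempty, $C$ is not a subspace, and so $0=\chi(C)=\chi(K)-\chi(P)$. As $K\cap(-K)=U_P$, the cone $K$ is a subspace exactly when it equals $U_P$, that is, when $K\cap U_P^\perp=\{0\}$. Now $K\cap U_P^\perp$ is the recession cone of $P_0$, which is trivial exactly when $P_0$ is bounded~\cite[Theorem~8.4]{Rock}. Applying~\eqref{eq:euler} to $K$ gives the stated value.

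\medskip
\noindent
\textsc{Step 1.}
Fix $x\in\R^d$. For $F\in\FF(P)$, let $p_F$ be the unique point of $F$ nearest to $x$. By the usual characterization of the nearest point in a closed convex set,
\begin{equation}\label{eq:nearest}
p_F=p\quad\Longleftrightarrow\quad p\in F\ \text{ and }\ \langle p-x,z-p\rangle\ge0\ \text{ for all }z\in F.
\end{equation}

\begin{lemma}\label{lem:nearest}
A face $F$ satisfies $x\in F-N(P,F)$ if and only if $p_F-x\in N(P,p_F)$.
\end{lemma}

\begin{proof}
Suppose that $p-x\in N(P,F)$ for some $p\in F$. By~\eqref{eq:N}, we have $p-x\in N(P,p)$, and $\langle p-x,\cdot\rangle$ is constant on $F$. Hence $p=p_F$ by~\eqref{eq:nearest}.

Conversely, suppose that $\langle p_F-x,\cdot\rangle$ attains its maximum over $P$ at $p_F$. By~\eqref{eq:nearest}, its value at any point of $F$ is at least as large, so the maximum is attained throughout $F$. Thus $p_F-x\in N(P,F)$, and $x\in F-N(P,F)$.
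\end{proof}

\noindent
\textsc{Step 2.}
Condition~\eqref{eq:nearest} singles out the faces which pass through a given point and stay on one side of a hyperplane through that point. We count such faces with signs.

\begin{lemma}\label{lem:cancel}
Let $p\in P$ and $u\in\R^d\setminus N(P,p)$, and put $H=\{z\colon\langle u,z-p\rangle\ge0\}$. Then
\begin{equation}\label{eq:cancel}
\sum_{\substack{F\in\FF(P)\\ p\in F\subset H}}(-1)^{\dim F}=0.
\end{equation}
\end{lemma}

\begin{proof}
Translate so that $p=0$, and let $T\supset P$ be the cone defined by the rows of~\eqref{eq:P} with $b_i=0$. The faces of $P$ through $0$ and the faces of $T$ both arise by imposing equality in some of these rows, and the other rows hold strictly near $0$. Therefore $F\mapsto\pos F$ is a bijection from the former to the latter, with inverse $G\mapsto G\cap P$. It preserves dimension and inclusion in $H$. So the sum in~\eqref{eq:cancel} equals the sum of $(-1)^{\dim G}$ over the faces $G$ of $T$ with $G\subset H$.

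Write $h=\langle u,\cdot\rangle$. The cells of the cone $T\cap H$ are the nonempty sets among $R\cap\{h>0\}$ and $R\cap\{h=0\}$, where $R=\relint G$ runs through the cells of $T$. As $R$ is convex, relatively open and invariant under positive dilations, there are three possibilities.
\begin{itemize}
\item $h(R)=\{0\}$ or $h(R)=(0,\infty)$. Then $G\subset H$, and $R$ yields exactly one cell, namely $R$ itself.
\item $h(R)=(-\infty,0)$. Then $G\not\subset H$, and $R$ yields no cell.
\item $h(R)=\R$. Then $G\not\subset H$, and $R$ yields two cells, of dimensions $\dim G$ and $\dim G-1$, whose signs cancel.
\end{itemize}
Hence the sum in~\eqref{eq:cancel} equals $\chi(T\cap H)$. Since $u\notin N(P,0)$, there is some $z\in P$ with $h(z)>0$. The cone $T\cap H$ contains $z$ but not $-z$, so $\chi(T\cap H)=0$ by~\eqref{eq:euler}.
\end{proof}

\noindent
\textsc{Step 3.}
The difference $\chi(P)-\varphi_P(x)$ is the sum of $(-1)^{\dim F}$ over the faces with $x\notin F-N(P,F)$. Sorting these faces by their nearest points and using Lemma~\ref{lem:nearest}, we obtain
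$$
\chi(P)-\varphi_P(x)=\sum_{\substack{p\in P\\ p-x\notin N(P,p)}}\ \sum_{\substack{F\in\FF(P)\\ p_F=p}}(-1)^{\dim F},
$$
where all but finitely many inner sums are empty. By~\eqref{eq:nearest}, each inner sum is the sum in~\eqref{eq:cancel} with $u=p-x$, and therefore vanishes. This proves Claim~\ref{claim} and with it Theorem~\ref{theo:main}.\qed

\begin{thebibliography}{99}

\bibitem{AL}
D.~Amelunxen and M.~Lotz, \emph{Intrinsic volumes of polyhedral cones: a combinatorial perspective}, Discrete Comput. Geom. \textbf{58} (2017), 371--409.

\bibitem{Banchoff}
T.~Banchoff, \emph{Critical points and curvature for embedded polyhedra}, J. Differential Geom. \textbf{1} (1967), 245--256.

\bibitem{GlasPhD}
S.~Glasauer, \emph{Integralgeometrie konvexer K\"orper im sph\"arischen Raum}, PhD thesis, Universit\"at Freiburg, 1995.

\bibitem{Glas}
S.~Glasauer, \emph{An Euler-type version of the local Steiner formula for convex bodies}, Bull. London Math. Soc. \textbf{30} (1998), 618--622.

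\bibitem{HK}
D.~Hug and Z.~Kabluchko, \emph{An inclusion-exclusion identity for normal cones of polyhedral sets}, Mathematika \textbf{64} (2018), 124--136; arXiv:1612.07915.

\bibitem{Lawrence}
J.~Lawrence, \emph{A short proof of Euler's relation for convex polytopes}, Canad. Math. Bull. \textbf{40} (1997), 471--474.

\bibitem{McM}
P.~McMullen, \emph{Non-linear angle-sum relations for polyhedral cones and polytopes}, Math. Proc. Cambridge Philos. Soc. \textbf{78} (1975), 247--261.

\bibitem{NPS}
I.~Nasonov, G.~Panina and D.~Siersma, \emph{Concurrent normals problem for convex polytopes and Euclidean distance degree}, arXiv:2406.01773.

\bibitem{Rock}
R.~T.~Rockafellar, \emph{Convex Analysis}, Princeton University Press, Princeton, 1970.

\bibitem{Schneider}
R.~Schneider, \emph{Combinatorial identities for polyhedral cones}, Algebra i Analiz \textbf{29} (2017), 279--295; St. Petersburg Math. J. \textbf{29} (2018), 209--221.

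\bibitem{SW}
R.~Schneider and W.~Weil, \emph{Stochastic and Integral Geometry}, Springer, Berlin, 2008.

\bibitem{Schrijver}
A.~Schrijver, \emph{Theory of Linear and Integer Programming}, Wiley, Chichester, 1986.

\bibitem{ZZ}
H.~Zheng and M.~Zydor, \emph{A new valuation on polyhedral cones}, arXiv:1901.07668.

\end{thebibliography}

\end{document}
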